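\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\IPF}{IPF}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\maxdisp}{maxdisp}
\newcommand{\defterm}{\textbf}
\newcommand{\one}{\mathbf{1}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Let $a_{n,\ell}$ be the number of parking functions of length $n$ with maximum displacement exactly $\ell$. Celano, Elder, Hadaway, Harris, Martin, Priestley, and Udell conjectured that these numbers are unimodal in $\ell$.
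First, we prove their conjecture for all sufficiently large $n$, and locate the mode at $n-(c+o(1))n^{2/3}$, where $c\approx0.60$.
Second, we prove a local limit law, which shows that the sequence is log-concave for only finitely many $n$.
Third, we count $\ell$-interval parking functions asymptotically when $\ell\sim\lambda n$ and $1/\lambda$ is not an integer. Their proportion among all parking functions is asymptotic to an explicit multiple of $n^{-\lfloor1/\lambda\rfloor/2}$, so there is a phase transition at each of $\lambda=1/2,1/3,1/4,\dots$.
\end{abstract}

\subjclass{Primary 05A20; Secondary 05A16, 60C05}
\keywords{Parking function, $\ell$-interval parking function, displacement, unimodality, log-concavity, local limit theorem, linear probing}

\title{$\ell$-Interval Parking Functions:\\ eventual unimodality, a local limit law, and phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
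\maketitle

\section{Introduction}

This paper concerns the distance traveled by the unluckiest car in a parking function.
In the model of Konheim and Weiss \cite{KW}, cars $1,\dots,n$ enter in turn a one-way street with spots $1,\dots,n$, and car $i$ takes the first free spot numbered at least $\alpha_i$. The list $(\alpha_1,\dots,\alpha_n)$ is a \defterm{parking function} if every car finds a spot. The \defterm{displacement} of a car is the distance from its preference to the spot it takes.

An \defterm{$\ell$-interval parking function} is one with no displacement larger than $\ell$. Aguilar-Fraga et al.~\cite{AF} introduced these objects and counted them by a recurrence, and the case $\ell=1$ has a complete structure theory \cite{Bradt}. Celano et al.~\cite{Celano} found refined enumerations for $\ell\in\{1,2,n-2\}$. They also made a conjecture about all values of $\ell$ at once \cite[Conjecture~6.5]{Celano}: if $a_{n,\ell}$ counts the parking functions of length $n$ with maximum displacement exactly $\ell$, then $(a_{n,0},\dots,a_{n,n-1})$ is unimodal. Their evidence consists of a table for $n\le9$ and comparisons of the terms at the two ends. (Their Conjecture~6.3, on the Foata transform, has since been proved by Sombhatta \cite{Som}.)

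Maximum displacement also measures the longest search in a hash table with linear probing. Pittel \cite{Pittel} showed that it is logarithmic in tables of fixed load less than $1$, and Petersson \cite{Pet} found its limit distributions when the load tends to $1$. Alharbi, Banderier, and Bouillaguet \cite{ABB} obtained the generating function for full tables when the number of probes is bounded. A limit distribution is not enough to decide unimodality. It does not compare consecutive terms, and here it sees only about $n^{2/3}$ of the $n$ terms.

In Section~\ref{sec:unimodal}, we prove that the conjecture holds for all sufficiently large $n$ (Theorem~\ref{thm:main}). We do not compute the threshold, so finitely many cases of the conjecture remain open. The large-$n$ behavior differs from the table in \cite{Celano} in two ways. The tabulated modes are at most $3$, but in fact the mode is $n-(c+o(1))n^{2/3}$ with $c\approx0.60$. Every tabulated row is log-concave, but only finitely many rows are (Corollary~\ref{cor:notLC}). The latter fact follows from a local limit law (Corollary~\ref{cor:LLT}). The limiting function was computed by Janson and Petersson \cite{JP} for use in \cite{Pet}, and we claim no novelty for it or for the corresponding weak limit. What we need is convergence of the first three differences, together with an induction that controls signs outside the scaling window.

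In Section~\ref{sec:asymptotics}, we turn to the sizes of the terms below the window. If $\ell/n\to\lambda\in(0,1)$ and $1/\lambda$ is not an integer, then the number of $\ell$-interval parking functions of length $n$ is asymptotic to
\[
\chi(\lambda)\,n^{-\lfloor1/\lambda\rfloor/2}\,(n+1)^{n-1}
\]
for an explicit positive function $\chi$ (Theorem~\ref{thm:stair}). Unimodality converts this into an asymptotic formula for $a_{n,\ell}$ itself. We also find the logarithmic asymptotics when $\ell\to\infty$ and $\ell=o(n)$ (Theorem~\ref{thm:small}).

Section~\ref{sec:problems} lists some questions that remain.

\section{Background}\label{sec:background}

This section fixes notation and collects the known facts that we use. We write $i\wedge k=\min(i,k)$ and $x_+=\max(x,0)$. A sum over $i+j=m$ runs over ordered pairs of positive integers.

\subsection{Maximum displacement}

Let $\PF_n$ be the set of parking functions of length $n$, so that $|\PF_n|=(n+1)^{n-1}$ \cite{KW}.

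\begin{definition}
For $\alpha\in\PF_n$, let $\maxdisp(\alpha)$ be the largest displacement of a car. Set
\[
\IPF_n(\ell)=\{\alpha\in\PF_n:\maxdisp(\alpha)\le\ell\},\qquad
a_{n,\ell}=|\IPF_n(\ell)|-|\IPF_n(\ell-1)|.
\]
Here $\IPF_n(-1)$ is empty for $n\ge1$, and $|\IPF_0(\ell)|=1$ for every $\ell\ge-1$. We write $M_n$ for the maximum displacement of a uniformly random element of $\PF_n$.
\end{definition}

\begin{example}
Under $\alpha=(2,1,1,4,2)$ the cars take spots $2,1,3,4,5$. Their displacements are $0,0,2,0,3$, so $\alpha$ is counted by $a_{5,3}$. The full sequence for $n=5$ is $(120,421,377,253,125)$.
\end{example}

\subsection{The recurrence}

Classifying by the spot $i$ of the last car gives, for $n\ge1$,
\[
|\IPF_n(\ell)|=\sum_{i=1}^n\binom{n-1}{i-1}\bigl(i\wedge(\ell+1)\bigr)\,|\IPF_{i-1}(\ell)|\,|\IPF_{n-i}(\ell)|;
\]
see \cite[Section~3.2]{AF}. We shift the indices to $m=n+1$ and $k=\ell+1$, and define
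\[
f_m(k)=\frac{e^{-m}\,|\IPF_{m-1}(k-1)|}{(m-1)!},\qquad b_m=\frac{e^{-m}m^{m-1}}{m!}
\qquad(m\ge1,\ k\ge0).
\]
The recurrence becomes
\begin{equation}\label{eq:rec}
(m-1)f_m(k)=\sum_{i+j=m}(i\wedge k)\,f_i(k)f_j(k),\qquad f_1(k)=1/e.
\end{equation}
Moreover,
\begin{equation}\label{eq:prob}
\Pr(M_n\le\ell)=\frac{f_{n+1}(\ell+1)}{b_{n+1}},\qquad\text{and}\qquad f_m(k)=b_m\ \text{ for }m\le k+1.
\end{equation}

The numbers $b_m$ form the \defterm{Borel distribution}, whose use in linear probing is standard; see, e.g., \cite{Janson}. The series $B(z)=\sum b_mz^m$ is the compositional inverse of $w\mapsto we^{1-w}$, and
\[
\sum_{m\ge1}b_m=1,\qquad b_m\sim\frac{m^{-3/2}}{\sqrt{2\pi}},\qquad
\beta_m:=\frac{b_{m+1}}{b_m}=\frac1e\Bigl(1+\frac1m\Bigr)^{m-1}=1-\frac3{2m}+O(m^{-2}).
\]
Both $\beta_m$ and $(1+1/m)\beta_m$ increase to $1$. In particular, $b_m$ and $mb_m$ are decreasing.

\subsection{The limiting function}

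For $x\ge0$, let
\[
\psi(x)=\sum_{t\ge0}(-1)^t\gamma_t\,x^{3t/2},\qquad
\gamma_t=\frac1{\Gamma(3t/2+1)}\prod_{s=0}^{t-1}\Bigl(\frac{3s}2+1\Bigr).
\]
This is an entire function of $x^{3/2}$. By \cite[Section~2]{JP}, it equals $\mathbb E\exp(-\sqrt2\,x^{3/2}\mathcal A)$, where $\mathcal A$ is the integral over $[0,1]$ of the running maximum of Brownian motion. We use only the series.

Define the operator $\II$ by $\II g(x)=\pi^{-1/2}\int_0^x(x-\xi)^{-1/2}g(\xi)\,d\xi$. The beta integral gives
\begin{equation}\label{eq:beta}
\II(x^a)=\frac{\Gamma(a+1)}{\Gamma(a+3/2)}\,x^{a+1/2}\qquad(a>-1).
\end{equation}
Thus $\II(\gamma_tx^{3t/2+1})=\gamma_{t+1}x^{3(t+1)/2}$. Also, $(\frac{3t}2+3)(\frac{3t}2+2)\gamma_{t+2}=(\frac{3t}2+\frac52)\gamma_t$. Comparing coefficients yields
\begin{align}
1-\psi&=\II(x\psi),\label{eq:abel}\\
\psi''&=x^2\psi'+\tfrac52x\psi-(\pi x)^{-1/2}.\label{eq:ode}
\end{align}

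\section{Unimodality of maximum displacement}\label{sec:unimodal}

In this section we prove our main theorem. We will see in Lemma~\ref{lem:psi} that $\psi''$ has a unique positive zero $x_0$. Numerically, $x_0\approx0.476$ and $2^{1/3}x_0\approx0.60$; these values play no role in the proofs.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is an index $\ell_n$ such that
\[
a_{n,0}<a_{n,1}<\dots<a_{n,\ell_n}\ge a_{n,\ell_n+1}>\dots>a_{n,n-1}.
\]
Moreover, $\ell_n=n-(2^{1/3}x_0+o(1))\,n^{2/3}$.
\end{theorem}

For $k\ge1$, define
\[
A_m(k)=f_m(k)-f_m(k-1),\qquad D_m(k)=A_m(k+1)-A_m(k),\qquad \sigma_k=(2k^2)^{1/3}.
\]
Then $A_m(k)\ge0$, both $A_m(k)$ and $D_m(k)$ vanish for $m\le k$, and
\begin{equation}\label{eq:sign}
a_{n,k}-a_{n,k-1}=e^{n+1}\,n!\,D_{n+1}(k).
\end{equation}
We must therefore find the sign of $D_m(k)$ for large $m$. There are three ranges:
\begin{itemize}
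\item $m-k=O(\sigma_k)$: Proposition~\ref{prop:window} and Lemma~\ref{lem:psi};
\item $k$ bounded: Lemma~\ref{lem:growth};
\item everything in between: Proposition~\ref{prop:far}.
\end{itemize}
When $k$ is understood, we drop it from the notation and write $f^\pm_m=f_m(k\pm1)$ and $A_m^+=A_m(k+1)$.

\subsection{Comparing consecutive lengths}

Our first lemma grows a random recursive decomposition one unit at a time, an idea that we take from Luczak and Winkler \cite{LW}.

\begin{lemma}\label{lem:coupling}
For all $m\ge1$ and $k\ge0$, we have $f_{m+1}(k)\le\beta_mf_m(k)\le f_{m+1}(k+1)$. In particular, $f_j(k)$ and $(j\wedge h)f_j(k)$ are weakly decreasing in $j$, for any $h\ge0$.
\end{lemma}

\begin{proof}
Let $X_m$ have distribution function $k\mapsto f_m(k)/b_m$. The claim is that $X_m\le X_{m+1}\le X_m+1$ in the stochastic order. This holds for $m=1$, since $X_1=0$ and $X_2=1$.

Let $m\ge2$. By \eqref{eq:rec}, the numbers $\pi_m(i)=ib_ib_{m-i}/((m-1)b_m)$, for $1\le i<m$, are the law of a random variable $Z_m$, and $X_m$ is distributed as
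\begin{equation}\label{eq:max}
\max\bigl(\lceil UZ_m\rceil,\ X'_{Z_m},\ X''_{m-Z_m}\bigr).
\end{equation}
Here $U$ is uniform on $(0,1)$, both $X_i'$ and $X_i''$ have the law of $X_i$, and $U$, $Z_m$, $(X'_i)$, $(X''_i)$ are independent. For $1\le i<m$,
\[
\frac{\pi_{m+1}(i)}{\pi_m(i)}=\frac{m-1}m\cdot\frac{\beta_{m-i}}{\beta_m}\le1,\qquad
\frac{\pi_{m+1}(i+1)}{\pi_m(i)}=\frac{m-1}m\cdot\frac{(1+1/i)\beta_i}{\beta_m}\le\frac{\beta_{m-1}}{\beta_m}\le1.
\]
Summing gives $\Pr(Z_{m+1}\le t)\le\Pr(Z_m\le t)$ and $\Pr(Z_{m+1}\ge t+1)\le\Pr(Z_m\ge t)$. So $Z_{m+1}-Z_m\in\{0,1\}$ under the quantile coupling. By induction, the quantile couplings of $(X'_i)_{i\le m}$ and of $(X_i'')_{i\le m}$ also have increments in $\{0,1\}$. Each entry of \eqref{eq:max} therefore grows by $0$ or $1$ when $m$ is replaced by $m+1$. This proves the inequalities. The last assertion follows because $b_j$ and $jb_j$ decrease.
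\end{proof}

Next we take differences in \eqref{eq:rec}. For fixed $k\ge1$, put
\[
J_j=(k-1)f_j+\bigl(j\wedge(k-1)\bigr)f_j^-,\qquad
K_j=\bigl(k+1+(j\wedge(k+1))\bigr)f_j,\qquad
H_j=(1+\one_{j>k})f_j.
\]
By Lemma~\ref{lem:coupling}, $J_j$ and $K_j$ are weakly decreasing in $j$.

\begin{lemma}
For $m>k\ge1$,
\begin{align}
(m-1)A_m&=\sum_{i+j=m}\bigl(\one_{i\ge k}f_if_j+J_jA_i\bigr),\label{eq:A}\\
(m-1)D_m&=\sum_{i+j=m}\bigl(K_jD_i+2H_jA_i\bigr)+Q_m-b_kf^-_{m-k},\label{eq:D}
\end{align}
where $Q_m=\sum_{i+j=m}\bigl((k+1)A_i^+A_j^++(k-1)A_iA_j\bigr)\ge0$.
\end{lemma}

\begin{proof}
The first difference of the summand of \eqref{eq:rec} is
\[
\one_{i\ge k}f_if_j+\bigl(i\wedge(k-1)\bigr)(A_if_j+f_i^-A_j).
\]
With $S_i=A_i^++A_i=2A_i+D_i$, its second difference is
\[
(i\wedge k)\bigl(D_if_j+f_iD_j+A_i^+A_j^++A_iA_j\bigr)
+\one_{i>k}\bigl(S_if_j+f_iS_j+A_i^+A_j^+-A_iA_j\bigr)-\one_{i=k}\,b_kf_j^-.
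\]
Sum over $i+j=m$, and interchange $i$ and $j$ in the terms containing $f_i^-A_j$, $f_iD_j$, or $f_iS_j$. The identities follow because $A_i$, $A_i^+$, and $D_i$ vanish for $i\le k$.
\end{proof}

\begin{lemma}[Diagonal Inequality]\label{lem:diag}
Let $\rho=\frac k{k+1}\beta_k=1-\frac5{2k}+O(k^{-2})$. Then $A^+_{m+1}\ge\rho A_m$ for all $m,k\ge1$.
\end{lemma}

\begin{proof}
We induct on $m$, the case $m\le k$ being trivial. For $m>k$, equation \eqref{eq:A} at $(m+1,k+1)$ reads
\[
mA^+_{m+1}=\sum_{\substack{i+j=m\\ i\ge k}}\bigl(f^+_{i+1}f_j^++J_j^+A^+_{i+1}\bigr),\qquad J_j^+=kf_j^++(j\wedge k)f_j.
\]
For $i\ge k$, Lemma~\ref{lem:coupling} gives $f^+_{i+1}\ge\beta_kf_i\ge\frac m{m-1}\rho f_i$. Also $J_j\le(k-1+j)f_j\le(m-1)f_j$, so $J_j^+\ge J_j+f_j\ge\frac m{m-1}J_j$. By induction, each summand is at least $\frac m{m-1}\rho$ times the corresponding summand of \eqref{eq:A}.
\end{proof}

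\subsection{The scaling window}

\begin{proposition}\label{prop:window}
\leavevmode
\begin{enumerate}
\item If $k\to\infty$ and $(m-k)/\sigma_k\to x\in(0,\infty)$, then
\[
\frac{f_m(k)}{b_k}\to\psi(x),\quad
\frac{\sigma_kA_m(k)}{b_k}\to-\psi'(x),\quad
\frac{\sigma_k^2D_m(k)}{b_k}\to\psi''(x),\quad
\frac{\sigma_k^3\bigl(D_m(k)-D_m(k+1)\bigr)}{b_k}\to\psi'''(x).
\]
Equivalently, these limits hold uniformly for $(m-k)/\sigma_k$ in compact subsets of $(0,\infty)$.
\item There is $\delta>0$ such that $D_m(k)<0$ whenever $k$ is large and $1\le m-k\le\delta\sigma_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, we linearize the recurrence. Put $F(z)=\sum f_mz^m$ and $h(z)=\sum\frac{(i-k)_+}if_iz^i$. Equation \eqref{eq:rec} says that $zF'/F=1+z(F-h)'$. Integrating gives $Fe^{1-F}=ze^{-h}$, so
\[
F=B(ze^{-h})=\sum_{j\ge1}b_jz^je^{-jh}=B-h\,zB'+O(z^{2k+3}).
\]
Write $y_m(k)=b_m-f_m(k)$, $u_j=b_j/j$, and $v_j=jb_j$, with $v_j=0$ for $j\le0$. Since $y_i(k)=0$ for $i\le k+1$, extracting coefficients gives
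\begin{equation}\label{eq:linear}
y_m(k)=\sum_{i<m}v_{m-i}u_i\,(i-k)_+-\sum_{i<m}\frac{v_{m-i}}i\,(i-k)\,y_i(k)\qquad(m\le2k+2).
\end{equation}

Let $\nabla g(k)=g(k)-g(k+1)$. For $0\le s\le3$ and $1\le d\le k$, let $Y^s_d$ be the value of $\nabla^sy_m(k)$ at $m=k+d$, where $m$ is held fixed in taking differences. Explicitly,
\begin{equation}\label{eq:Y}
Y^0_d=b_m-f_m(k),\quad Y_d^1=A_m(k+1),\quad Y_d^2=-D_m(k+1),\quad Y_d^3=D_m(k+2)-D_m(k+1).
\end{equation}
The product rule gives $\nabla^s\bigl((i-k)g\bigr)=(i-k-s)\nabla^sg+s\nabla^{s-1}g$, where the last term is absent for $s=0$. Applying $\nabla^s$ to \eqref{eq:linear}, we get
\[
Y_d^s=G_d^{s,0}-\sum_{j=1}^{d-1}\frac{v_{d-j}}{k+j}\bigl((j-s)Y_j^s+sY_j^{s-1}\bigr),
\]
where
\[
G^{0,0}_d=\sum_{j=1}^{d-1}jv_{d-j}u_{k+j},\quad
G^{1,0}_d=\sum_{j=1}^{d-1}v_{d-j}u_{k+j},\quad
G^{2,0}_d=v_{d-1}u_{k+1},\quad
G^{3,0}_d=v_{d-1}u_{k+1}-v_{d-2}u_{k+2}.
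\]
Hence $Y_d^s$ equals the finite sum $\sum_{t\ge0}(-1)^tG_d^{s,t}$, where
\begin{equation}\label{eq:G}
G_d^{s,t+1}=\sum_{j=1}^{d-1}\frac{v_{d-j}}{k+j}\bigl((j-s)G_j^{s,t}+sG_j^{s-1,t}\bigr).
\end{equation}

Second, we claim that there is an absolute constant $C$ with
\begin{equation}\label{eq:Gbound}
|G_d^{s,t}|\le\frac{b_k\,d^{-s}}{\sqrt{t!}}\Bigl(\frac{Cd^{3/2}}k\Bigr)^{t+1}\qquad(0\le s\le3,\ 1\le d\le k).
\end{equation}
For $t=0$ this follows from $v_j=O(j^{-1/2})$, $v_{d-1}-v_{d-2}=O(d^{-3/2})$, $u_{k+j}\le b_k/k$, and $u_{k+1}-u_{k+2}=O(b_k/k^2)$. For the inductive step we use
\[
\sum_{j=1}^{d-1}(d-j)^{-1/2}j^a=O\bigl(d^{a+1/2}(a+1)^{-1/2}\bigr),\qquad\text{uniformly for }a\ge-\tfrac12.
\]
(For $a\le1$, use $j^a\le d^{a+1/2}j^{-1/2}$. For $a\ge1$, use $j^a\le d^ae^{-a(d-j)/d}$.) In \eqref{eq:G} we have $|j-s|\le3j$, and the exponent that occurs is $a=3(t+1)/2+1-s$. It satisfies $a+1\ge(t+1)/2$, which proves \eqref{eq:Gbound}.

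Third, we pass to the limit. Let $g_t(x)=\gamma_{t+1}x^{3(t+1)/2}$, so that $g_0=\II(x)$ and $g_{t+1}=\II(xg_t)$. The exponent of $xg_t$ is at least $5/2$, so \eqref{eq:beta} also gives
\[
g_{t+1}^{(s)}=\II\bigl(xg_t^{(s)}+sg_t^{(s-1)}\bigr)\qquad(0\le s\le3).
\]
We show by induction on $t$ that $\sigma^sG_d^{s,t}/b_k\to g_t^{(s)}(x)$ whenever $d/\sigma\to x>0$. Because $\sigma^{3/2}=\sqrt2\,k$, we have
\[
\sigma\,\frac{v_{d-j}}{k+j}\sim\frac1\sigma\cdot\frac1{\sqrt{\pi(x-\xi)}}\qquad\text{if }j/\sigma\to\xi\in[0,x).
\]
For $t=0$, the cases $s=0,1$ are thus Riemann sums for $\II(x)$ and $\II(1)$. The case $s=2$ gives $(\pi x)^{-1/2}=g_0''(x)$, and the case $s=3$ follows from $v_{d-1}-v_{d-2}\sim-v_d/(2d)$ and $d=o(k)$. In the inductive step, $\sigma^s/b_k$ times \eqref{eq:G} is a Riemann sum for $\II(xg_t^{(s)}+sg_t^{(s-1)})$. Its terms are $O((j(d-j))^{-1/2})$ by \eqref{eq:Gbound}, so those within $\eps d$ of either end contribute $O(\sqrt\eps)$. This proves convergence.

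By \eqref{eq:Gbound} we may sum over $t$, and we obtain $\sigma^sY^s_d/b_k\to(1-\psi)^{(s)}(x)$. Part (1) now follows from \eqref{eq:Y}, with $k-1$ in place of $k$ when $s\ge1$.

Finally, suppose that $d\ge2$ and $d^{3/2}\le k$. Then $G_d^{2,0}$ is at least a positive constant times $b_kd^{-2}(d^{3/2}/k)$, while $\sum_{t\ge1}|G_d^{2,t}|=O\bigl(b_kd^{-2}(d^{3/2}/k)^2\bigr)$. So $Y_d^2>0$ when $d/\sigma$ is small enough, which gives part (2).
\end{proof}

The proposition supplies just enough information about $\psi$ to read off its shape from \eqref{eq:ode}.

\begin{lemma}\label{lem:psi}
On $(0,\infty)$ we have $\psi>0$ and $\psi'<0$, and both functions tend to $0$ at infinity. The function $\psi''$ has a unique positive zero $x_0$. It is negative on $(0,x_0)$ and positive on $(x_0,\infty)$, and $\psi'''(x_0)>0$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:window} shows that $\psi\ge0$ and $\psi'\le0$. Then \eqref{eq:abel} gives $1\ge\psi(x)\,x^{3/2}/\Gamma(5/2)$, so $\psi(x)\to0$. Let $w=\psi''$. This function cannot be negative on a half-line $(x_1,\infty)$, since that would force $\psi\to-\infty$. Differentiating \eqref{eq:ode} twice gives
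\[
w''=x^2w'+\tfrac{13}2xw+7\psi'-\tfrac3{4\sqrt\pi}x^{-5/2}<x^2w'+\tfrac{13}2xw.
\]
Suppose that $w(x_1)\le0$ and $w'(x_1)\le0$. Then $w$ and $w'$ are negative just to the right of $x_1$, and both keep decreasing as long as both are negative. So $w<0$ on $(x_1,\infty)$, which we have excluded.

Thus $w'>0$ at every zero of $w$, and there is at most one zero. There is exactly one, since $w(x)\to-\infty$ as $x\to0$ and $w$ is not always negative. The remaining claims follow because $\psi'(0)=0$ and $\psi$ is strictly concave before $x_0$ and strictly convex after it.
\end{proof}

\subsection{Beyond the window}

We first bound the effect of raising $k$ from below. Throughout this subsection $\theta=1/2.1$; note that $\theta+\theta^2>0.7$.

\begin{lemma}\label{lem:growth}
Let $\mu_m=kA_m^+/f_m$.
\begin{enumerate}
\item For fixed $k\ge1$, we have $\mu_m\to\infty$. Consequently, $D_m(k)>0$ for all large $m$.
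\item If $k$ is large, then $\mu_m\ge0.7$ for all $m\ge k+\sigma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, the numbers $q_i=(i\wedge k)f_if_{m-i}/((m-1)f_m)$, for $1\le i<m$, sum to $1$. Apply \eqref{eq:A} with $k+1$ in place of $k$, and use $f^+\ge f$. This gives, for $m>k+1$,
\begin{equation}\label{eq:mu}
\mu_m\ge\sum_{i=1}^{m-1}q_i\bigl(\one_{i>k}+\mu_i+\mu_{m-i}\bigr).
\end{equation}
If $m>2k$ and $i\le k$, then $m-i>k$ and $q_{m-i}\ge q_i$. Therefore
\begin{equation}\label{eq:mu2}
\mu_m\ge\tfrac12+\min_{m/2\le i<m}\mu_i\qquad(m>2k).
\end{equation}
It follows that $\liminf\mu_m=\infty$. Once $\mu_m>k$, we have $A_m^+>f_m\ge A_m$. This proves (1).

For (2), let $T=\lfloor\sigma/3\rfloor$ and $\theta'=\theta\sum_{j\le T}b_j$. If $k+T<m\le2.1k$ and $j\le T$, then $q_{m-j}\ge\theta b_j$, because $f_{m-j}\ge f_m$. So \eqref{eq:mu} gives $\mu_m\ge\theta'(1+\min_{1\le j\le T}\mu_{m-j})$. Using this twice yields $\mu_m\ge\theta'+\theta'^2\ge0.7$ for large $k$ and $k+\sigma\le m\le2.1k$. Since $1.05k\ge k+\sigma$ for large $k$, inequality \eqref{eq:mu2} extends the bound to all larger $m$.
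\end{proof}

We now come to the central step. The right side of \eqref{eq:D} contains negative terms $K_jD_i$ with $i$ close to $k$, and we must show that they never outweigh the positive terms. To do so we truncate the kernel $K$, apply the Diagonal Inequality, and sum by parts. The idea of excluding a second sign change by means of a monotone kernel is inspired by Yamazato's work on unimodality \cite{Yam}.

\begin{proposition}\label{prop:far}
There are constants $L>x_0$ and $k_0$ such that $D_m(k)>0$ whenever $k\ge k_0$ and $m\ge k+L\sigma_k$.
\end{proposition}

\begin{proof}
Fix $L>\max(x_0,10)$ with $\psi(L)<0.01$. Let $N=\lceil L\sigma\rceil$ and $W=\{i:k<i<k+N\}$. We assume throughout that $k$ is large; none of the requirements on $k$ depends on $m$. Note that $N=o(k)$ and $k=o(N^2)$.

Since $\int_0^L(-\psi')>0.99$, Proposition~\ref{prop:window} and Fatou's lemma give
\begin{equation}\label{eq:mass}
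\sum_{i\in W}A_i\ge0.99\,b_k,\qquad\sum_{i\in W}A_i^+\ge0.99\,b_k.
\end{equation}
By Proposition~\ref{prop:window} and Lemma~\ref{lem:psi}, we also have $D_m>0$ for $k+N\le m\le k+2N$. So let $m>k+2N$, and assume inductively that
\begin{equation}\label{eq:IH}
D_i>0\qquad\text{for }k+N\le i<m.
\end{equation}

Suppose that $j_0\le m-k-N$ and that $0\le\widetilde K_j\le K_j$ for all $j$, with equality $\widetilde K_j=K_j$ for $j\ge j_0$. By \eqref{eq:IH}, replacing $K$ with $\widetilde K$ does not increase $\sum_jK_jD_{m-j}$. By Lemma~\ref{lem:diag}, $D_i\ge\rho A_{i-1}-A_i$, where $A_0=0$. Hence
\begin{equation}\label{eq:parts}
\sum_{j=1}^{m-1}K_jD_{m-j}\ge-\widetilde K_1A_{m-1}+\sum_{j=2}^{m-1}\bigl(\rho\widetilde K_{j-1}-\widetilde K_j\bigr)A_{m-j}.
\end{equation}
Our choice of $\widetilde K$ depends on the size of $m$.

\medskip\noindent\textbf{Case 1: $m\le2.1k$.}
Take $j_0=N$ and $\widetilde K_j=\rho^{\,j-N}K_N$ for $j\le N$. This choice is admissible, because $K_j/K_{j-1}\le(1+1/k)\beta_N\le\rho$ for $2\le j\le N$. The terms with $2\le j\le N$ in \eqref{eq:parts} vanish, and
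\[
\widetilde K_1\sim kb_N\to\frac{L^{-3/2}}{2\sqrt\pi}<0.01.
\]
If $i\in W$, then $N<m-i<m-k$. So \eqref{eq:mass} and the monotonicity of $f$ give
\[
b_kf^-_{m-k}\le1.02\sum_{j>N}f_jA_{m-j}.
\]
Substituting these bounds into \eqref{eq:D} and discarding $Q_m$, we obtain
\begin{equation}\label{eq:case1}
(m-1)D_m\ge2\sum_{j\le N}b_jA_{m-j}-0.01A_{m-1}+\sum_{j>N}E_jA_{m-j},
\end{equation}
where $E_j=\rho K_{j-1}-K_j+2H_j-1.02f_j$. Only indices $j<m-k\le1.1k$ contribute.

We claim that $E_j\ge-1.1J_j/k$ for $N<j\le1.1k$. Put $\kappa=K_j/f_j\in[k,2k+2]$. Lemma~\ref{lem:coupling} gives $K_{j-1}\ge(\kappa-1)f_j/\beta_{j-1}$, so
\[
\frac{\rho K_{j-1}-K_j}{f_j}\ge\kappa\Bigl(\frac3{2j}-\frac5{2k}\Bigr)-1-O\Bigl(\frac k{N^2}\Bigr).
\]
There are two possibilities.
\begin{itemize}
\item If $j\le k$, then $E_j/f_j\ge-\kappa/k-0.02-o(1)$, while $J_j/f_j\ge\kappa-3$.
\item If $k<j\le1.1k$, then $E_j/f_j\ge-2.28-1+4-1.02-o(1)=-0.3-o(1)$, while $J_j/f_j\ge k-1$.
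\end{itemize}
The claim follows in both. Thus the last sum in \eqref{eq:case1} is at least $-1.1\,\Sigma$, where
\[
\Sigma=\frac1k\sum_{j>N}J_jA_{m-j}>0.
\]

We now show that the first sum in \eqref{eq:case1} covers this loss. Let $m-N\le m'<m$. Since $J$ is weakly decreasing and $J_j\ge kb_j$ for $j\le N$, equation \eqref{eq:A} gives
\[
A_{m'}\ge\theta\Bigl(\Sigma+\sum_{m-N\le i<m'}b_{m'-i}A_i\Bigr).
\]
In particular $A_{m'}\ge\theta\Sigma$ for all these $m'$. Substituting this back, we find that for $m-N/2\le m'<m$,
\[
A_{m'}\ge\Bigl(\theta+\theta^2\sum_{j\le N/2}b_j\Bigr)\Sigma\ge0.7\,\Sigma.
\]
As $2b_1>0.01$, we conclude from \eqref{eq:case1} that
\[
(m-1)D_m\ge0.7\Bigl(2\sum_{j\le N/2}b_j-0.01\Bigr)\Sigma-1.1\,\Sigma>0.
\]

\medskip\noindent\textbf{Case 2: $m>2.1k$.}
Take $j_0=\lfloor1.05k\rfloor$ and $\widetilde K_j=K_{\max(j,j_0)}=2(k+1)f_{\max(j,j_0)}$. This sequence is admissible and weakly decreasing, so
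\begin{equation}\label{eq:case2}
\widetilde K_1=O(k^{-1/2}),\qquad
\rho\widetilde K_{j-1}-\widetilde K_j\ge-(1-\rho)\widetilde K_j\ge-5.1\,f_{\max(j,j_0)}.
\end{equation}

This time we need $Q_m$. Lemma~\ref{lem:growth}(2), applied to $k-1$, gives $(k-1)A_j\ge0.7(f_j-A_j)$ for $j\ge k+N$. Together with \eqref{eq:IH}, this shows that
\[
(k+1)A_j^+\ge(k-1)A_j\ge\tfrac23f_j\qquad(k+N\le j<m).
\]
An ordered pair $(i,j)$ with $i,j\ge k+N$ therefore contributes at least $\frac43A_if_j$ to $Q_m$. If $i\in W$, then $j=m-i\ge k+N$, and the pairs $(i,j)$ and $(j,i)$ together contribute at least $\frac43(A_i+A_i^+)f_j$. By \eqref{eq:mass},
\[
Q_m\ge\frac43\sum_{j\ge k+N}f_jA_{m-j}+\frac43\cdot0.99\,b_kf_{m-k}
>\frac43\sum_{j\ge k+N}f_jA_{m-j}+b_kf^-_{m-k}.
\]
Combining this with \eqref{eq:D}, \eqref{eq:parts}, and \eqref{eq:case2}, we see that $(m-1)D_m$ strictly exceeds a linear combination of the numbers $A_{m-j}$. Its coefficients are bounded below as follows.
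\begin{itemize}
\item For $j=1$, by $2/e-O(k^{-1/2})>0$.
\item For $2\le j<k+N$, by $2f_{k+N}-5.1f_{j_0}$. This is positive, because $f_{k+N}/b_k\to\psi(L)>0$ and $f_{j_0}/b_k\to0$. (By monotonicity, $\limsup f_{j_0}/b_k\le\psi(x)$ for every $x$.)
\item For $j\ge k+N$, by $(4+\frac43-5.1)f_j>0$.
\end{itemize}
Hence $D_m>0$, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $m=n+1$, and let $L$ and $k_0$ be as in Proposition~\ref{prop:far}. For $1\le k<m$, put $x(k)=(m-k)/\sigma_k$, which decreases in $k$. By Lemma~\ref{lem:growth}(1) and Proposition~\ref{prop:far}, once $m$ is large we have $D_m(k)>0$ for every $k$ with $x(k)\ge L$.

The remaining values of $k$ satisfy $k=m-O(m^{2/3})$, so Proposition~\ref{prop:window} applies to them. Choose $\eps>0$ so small that $[x_0-\eps,x_0+\eps]\subset(0,L)$ and $\psi'''>0$ on this interval. For large $m$, Proposition~\ref{prop:window} and Lemma~\ref{lem:psi} give
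\[
\begin{array}{ll}
D_m(k)>0&\text{if }x_0+\eps\le x(k)\le L,\\[2pt]
D_m(k+1)<D_m(k)&\text{if }|x(k)-x_0|\le\eps,\\[2pt]
D_m(k)<0&\text{if }0<x(k)\le x_0-\eps.
\end{array}
\]
So $D_m(k)\le0$ implies $D_m(k+1)<0$ whenever $k+1<m$. Let $\ell_n$ be the largest $k$ with $D_m(k)>0$. Then \eqref{eq:sign} gives the required inequalities. Since $\eps$ can be arbitrarily small, $x(\ell_n)\to x_0$, and so $n-\ell_n\sim x_0\sigma_n$.
\end{proof}

\begin{corollary}[Local Limit Law]\label{cor:LLT}
As $n\to\infty$,
\[
\max_{1\le d\le n}\bigl|\sigma_n\Pr(M_n=n-d)+\psi'(d/\sigma_n)\bigr|\to0.
\]
\end{corollary}

\begin{proof}
We have $\Pr(M_n=n-d)=A_{n+1}(n+1-d)/b_{n+1}$. For $d/\sigma_n\in[\eps,1/\eps]$, apply Proposition~\ref{prop:window}. If $\eps$ is small, then Theorem~\ref{thm:main} bounds the probabilities outside this range by those at its ends. The result follows because $\psi'$ tends to $0$ at both $0$ and $\infty$.
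\end{proof}

\begin{corollary}\label{cor:notLC}
The sequence $(a_{n,\ell})_{\ell=0}^{n-1}$ is log-concave for only finitely many $n$.
\end{corollary}

\begin{proof}
Otherwise Corollary~\ref{cor:LLT} would make the probability density $-\psi'$ log-concave. Then $\psi$ would decay exponentially, and $\II(x\psi)$ would tend to $0$ at infinity. But it tends to $1$, by \eqref{eq:abel}.
\end{proof}

\section{Asymptotic enumeration and phase transitions}\label{sec:asymptotics}

In this section we estimate $|\IPF_n(\ell)|=(n+1)^{n-1}\Pr(M_n\le\ell)$ when $\ell$ is large but well below the mode.

\subsection{Intervals of linear length}

Define functions $\varphi_r$ on $[0,1)$ by $\varphi_1(w)=(2\pi)^{-1/2}(1-w)^{-3/2}$ and, for $r\ge2$,
\begin{equation}\label{eq:phi}
(r-1-w)\,\varphi_r(w)=\sum_{s=1}^{r-1}\int_0^w\bigl((s-\xi)\wedge1\bigr)\,\varphi_s(\xi)\,\varphi_{r-s}(w-\xi)\,d\xi.
\end{equation}
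By induction, each $\varphi_r$ is smooth on $[0,1)$ and positive on $(0,1)$, and $\varphi_r(0)=0$ for $r\ge2$. For $r\ge2$ and $\frac1r<\lambda<\frac1{r-1}$, put
\[
\chi(\lambda)=\sqrt{2\pi}\,\lambda^{-1-r/2}\,\varphi_r(r-1/\lambda).
\]

\begin{theorem}\label{thm:stair}
Suppose that $n\to\infty$ and $\ell/n\to\lambda\in(0,1)$, where $1/\lambda$ is not an integer. Then $\chi(\lambda)$ and $\chi'(\lambda)$ are positive, and
\[
\frac{|\IPF_n(\ell)|}{(n+1)^{n-1}}\sim\chi(\lambda)\,n^{-\lfloor1/\lambda\rfloor/2},\qquad
\frac{a_{n,\ell}}{(n+1)^{n-1}}\sim\chi'(\lambda)\,n^{-1-\lfloor1/\lambda\rfloor/2}.
\]
\end{theorem}

\begin{example}
Evaluating \eqref{eq:phi} for $r=2$ gives $\varphi_2(w)=w/\bigl(\pi(2-w)(1-w)^{3/2}\bigr)$. So for $\frac12<\lambda<1$,
\[
\Pr(M_n\le\lambda n)\sim\sqrt{\frac2{\pi n}}\cdot\frac{2\lambda-1}{\lambda^{1/2}(1-\lambda)^{3/2}}.
\]
The probability has order $n^{-1}$ for $\frac13<\lambda<\frac12$, order $n^{-3/2}$ for $\frac14<\lambda<\frac13$, and so on.
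\end{example}

\begin{lemma}\label{lem:stair}
Let $r\ge1$ be an integer, and let $k\to\infty$.
\begin{enumerate}
\item For each $\eps>0$, we have $f_m=O(k^{-1-r/2})$ uniformly for $m\ge(r-1+\eps)k$.
\item If $m/k\to r-w$ with $0<w<1$, then $k^{1+r/2}f_m\to\varphi_r(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1$, both parts follow from \eqref{eq:prob} and the asymptotics of $b_m$. Let $r\ge2$, and assume both parts for all smaller values. Fix $0<\eps<1/4$ and let $m_0=\lceil(r-1+2\eps)k\rceil$. Implied constants may depend on $r$ and $\eps$. For $m_0\le m\le rk$, split \eqref{eq:rec} as
\begin{equation}\label{eq:split}
(m-1)f_m=\sum_{j\le\eps k}(k+j)\,b_jf_{m-j}+R_m,\qquad
R_m=\sum_{\substack{i+j=m\\ i,j>\eps k}}(i\wedge k)f_if_j.
\end{equation}
Given a term of $R_m$, let $s\in\{1,\dots,r-1\}$ be maximal with $i\ge(s-1+\eps)k$. Then $j\ge(r-s-1+\eps)k$. Part (1) for $s$ and for $r-s$ gives
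\begin{equation}\label{eq:pair}
f_if_j=O(k^{-2-r/2}),\qquad\text{and hence}\qquad R_m=O(k^{-r/2}).
\end{equation}

We first prove (1). By \eqref{eq:split} and \eqref{eq:pair}, there is a constant $\eta<1$ such that, for large $k$,
\[
f_m\le\eta\sum_{j\le\eps k}b_jf_{m-j}+O(k^{-1-r/2})\qquad(m_0\le m\le rk).
\]
Iterate this inequality until the index falls below $m_0$. At that moment the index is still at least $(r-1+\eps)k$, so part (1) for $r-1$ applies to it. If $V_t$ denotes a sum of $t$ independent Borel random variables, we obtain
\[
f_m\le O(k^{-1-r/2})+O(k^{-1-(r-1)/2})\sum_{t\ge1}\eta^t\Pr(V_t>m-m_0).
\]
Now $\Pr(V_t>\eps k)\le t\Pr(V_1>\eps k/t)=O(t^{3/2}k^{-1/2})$. Hence $f_m=O(k^{-1-r/2})$ for $m_0+\eps k\le m\le rk$, and for larger $m$ by monotonicity. Since $\eps$ was arbitrary, (1) follows.

For (2), take $4\eps<1-w$ and put $y=r-w$. By \eqref{eq:pair},
\[
k^{r/2}R_m=\frac1k\sum_{\substack{i+j=m\\ i,j>\eps k}}\Bigl(\frac ik\wedge1\Bigr)k^{2+r/2}f_if_j
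\]
is a Riemann sum with bounded terms. Suppose that $i/k\to p$, where neither $p$ nor $y-p$ is an integer. Then $\lceil p\rceil+\lceil y-p\rceil$ is $r$ or $r+1$.
\begin{itemize}
\item If it is $r+1$, then the term tends to $0$ by part (1).
\item It is $r$ exactly when $p=s-\xi$ with $1\le s\le r-1$ and $0<\xi<w$. For such $p$, both $p$ and $y-p$ exceed $\eps$, and by induction the term tends to $((s-\xi)\wedge1)\varphi_s(\xi)\varphi_{r-s}(w-\xi)$.
\end{itemize}
By bounded convergence and \eqref{eq:phi}, we get $k^{r/2}R_m\to(y-1)\varphi_r(w)$.

Let $\underline\varphi$ and $\overline\varphi$ be the infimum and supremum of the limit points of $k^{1+r/2}f_m$, taken over all sequences with $m/k\to y$. They are finite by (1). Multiply \eqref{eq:split} by $k^{r/2}$. The $j$th term of the first sum is then $O(b_j)$, again by (1). Since $\sum b_j=1$, Fatou's lemma places all limit points of that sum in $[\underline\varphi,\overline\varphi]$. Therefore
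\[
y\,\overline\varphi\le\overline\varphi+(y-1)\varphi_r(w),\qquad
y\,\underline\varphi\ge\underline\varphi+(y-1)\varphi_r(w).
\]
As $y>1$, this forces $\underline\varphi=\overline\varphi=\varphi_r(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
Let $r=\lceil1/\lambda\rceil$ and $P(\ell)=\Pr(M_n\le\ell)$. The first formula follows from \eqref{eq:prob} and Lemma~\ref{lem:stair}(2).

By Theorem~\ref{thm:main}, $P$ is convex on $\{0,\dots,\ell_n\}$, and $\ell_n\sim n$. So $\chi$ is convex on $(\frac1r,\frac1{r-1})$. It is positive there and tends to $0$ at the left endpoint, whence $\chi'>0$. For $h=\lfloor\eps n\rfloor$ with $\eps$ small, convexity also gives
\[
\frac{P(\ell)-P(\ell-h)}h\le\Pr(M_n=\ell)\le\frac{P(\ell+h)-P(\ell)}h.
\]
Multiply by $n^{1+(r-1)/2}$, let $n\to\infty$, and then let $\eps\to0$ to obtain the second formula.
\end{proof}

\subsection{Intervals of sublinear length}

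The exponent in Theorem~\ref{thm:stair} remains correct to first order, however slowly $\ell$ grows.

\begin{theorem}\label{thm:small}
If $\ell\to\infty$ and $\ell/n\to0$, then
\[
\log\frac{|\IPF_n(\ell)|}{(n+1)^{n-1}}\sim-\frac n{2\ell}\log\ell.
\]
\end{theorem}

\begin{proof}
We have $k\to\infty$ and $m/k\to\infty$, so $\log b_m=O(\log m)=o(\frac mk\log k)$. It therefore suffices to show that $\log f_m\sim-\frac m{2k}\log k$. Observe that for any real $a$, the numbers $\hat f_i=k^{ai/k}f_i$ satisfy the same recurrence \eqref{eq:rec} as the $f_i$.

For the lower bound, fix an integer $T\ge2$ and take $a=\frac12+\frac2T$. Let $Tk\le i\le4Tk$. Monotonicity and Lemma~\ref{lem:stair}(2), with $r=\lfloor i/k\rfloor+2$ and $w=\frac12$, show that $f_i$ is at least a positive constant times $k^{-2-i/(2k)}$. Hence $\hat f_i\ge3/k$ on this range when $k$ is large. If $m>4Tk$, then at least $m/2$ terms of \eqref{eq:rec} have $i,j\ge Tk$. By induction, $(m-1)\hat f_m\ge\frac m2\cdot k\cdot\frac9{k^2}$. Thus $\hat f_m\ge3/k$ for all $m\ge Tk$.

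For the upper bound, fix $0<\eps<\frac12$ and take $a=\frac12-\eps$. If $(1+\eps)k\le i\le10k$, then Lemma~\ref{lem:stair}(1) applies with some $r>i/k-\eps$, and it gives $\hat f_i=O(k^{-1-\eps/2})$. For smaller $i$, we use $f_i\le b_i$ and split the sum at $k/\log k$ to get
\[
\sum_{i<(1+\eps)k}\hat f_i\le e^{1/2}+O\Bigl(k^{a(1+\eps)}\sqrt{(\log k)/k}\Bigr)=e^{1/2}+o(1).
\]
So for large $k$ we have $\sum_{i<2k}\hat f_i\le2$, and $\hat f_m\le1/(2k)$ for $2k\le m\le10k$. The latter bound extends to $m>10k$ by induction, since
\[
(m-1)\hat f_m\le2k\cdot2\cdot\frac1{2k}+km\cdot\frac1{4k^2}=\frac{4k+m/2}{2k}\le\frac{m-1}{2k}.
\]
Letting $T\to\infty$ and $\eps\to0$ completes the proof.
\end{proof}

\section{Further Problems}\label{sec:problems}

Our results suggest three questions.

\begin{problem}
Settle the finitely many cases of \cite[Conjecture~6.5]{Celano} not covered by Theorem~\ref{thm:main}.
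\end{problem}

Error bounds in Proposition~\ref{prop:window} would make our threshold explicit, and each smaller $n$ can be tested with \eqref{eq:rec}. Any proof for all $n$ must avoid log-concavity, by Corollary~\ref{cor:notLC}.

\begin{problem}
Find the least $n$ for which $(a_{n,\ell})_{\ell=0}^{n-1}$ is not log-concave.
\end{problem}

The table in \cite{Celano} shows that the answer is at least $10$.

\begin{problem}
For each integer $r\ge2$, determine the asymptotics of $|\IPF_n(\ell)|$ when $\ell/n\to1/r$, where the exponent in Theorem~\ref{thm:stair} jumps.
\end{problem}

\end{document}
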